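\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\bE}{\bar E}
\newcommand{\bP}{\bar P}

\begin{document}
\sloppy

\begin{center}
{\Large $1/f$ Density Fluctuations in Traffic Flow\\
with Random Preferred Velocities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
Single-lane traffic is studied analytically for vehicles whose preferred
velocities are spread uniformly and whose free velocities fluctuate
chaotically or randomly. The braking rule is almost arbitrary; a deterministic
coupled map lattice and the Nagel--Schreckenberg automaton are included. At
low concentration $\rho$, we prove that the power spectral densities of the
local density and of the current follow $1/f$, octave by octave and up to
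logarithms, and that the headway distribution has the tail of a $1/h^2$ law.
For the current we also obtain the logarithm, the amplitude and the cutoff.
Its integrated spectrum is asymptotically that of $\rho v_0^2/(Af\ln^2 f)$
cut off at $\ln(1/f)=1/(A\rho)$, where $v_0$ is the lowest preferred velocity
and $A$ is an explicit constant independent of the braking rule.\\
KEY WORDS: {\it Traffic flow, Density fluctuation, $1/f$ noise, Coupled map
lattice, Quenched disorder}
\end{quotation}

Highway traffic is one of the classical examples of $1/f$ noise. Musha and
Higuchi\cite{MH} counted the cars passing a fixed point and found that the
power spectral density (PSD) of the current behaves as $1/f^\alpha$ at low
frequency $f$. Their data gave $\alpha=1$, while their theory gave
$\alpha=1.4$.

Several models reproduce such spectra in simulations. Takayasu and
Takayasu\cite{TT} found one in a jammed phase. Nagel and Paczuski\cite{NP}
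found one near the jamming transition, and explained it phenomenologically by
an inverse-square distribution of the holes between jams. Yukawa and
Kikuchi\cite{YK} found one in the free flow phase of a deterministic coupled
map lattice (CML) with uniformly distributed preferred velocities. They
measured $\alpha\simeq1.8$ and a headway distribution $1/h^{3.0}$, proposed
the latter as the origin of the former, and left open why $\alpha$ differs
from the highway value.

More is known about random preferred velocities themselves. Ben-Naim,
Krapivsky and Redner\cite{BKR} solved the clustering of ballistic vehicles.
The exclusion process with random particle rates has stationary states with
independent headways\cite{BFL,KF,Ev} and a hydrodynamic limit\cite{SK}. From
these states Krug and Ferrari\cite{KF} obtained the critical headway law
$1/h^{n+2}$, where the distribution of the rates vanishes at its lower edge
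with the power $n$. For the Nagel--Schreckenberg (NS) model\cite{NS} with
larger maximal velocities, the corresponding evidence is numerical\cite{KCW}.
Ramana and Jabari\cite{RJ} found no power law in the headways of a model
without velocity fluctuations. Independent intervals with a power-law
distribution are known to give power-law spectra\cite{LT}, but the passage
times of interacting vehicles need not form such a renewal process. We know of
no proof of a $1/f$ spectrum for any of these traffic models.

In this letter we prove that $\alpha=1$ for a class of models at low
concentration, starting from a random configuration. We assume neither
solvability, nor independence of the headways at later times, nor
stationarity. We also prove that the headway exponent is $2$, and we turn the
connection proposed in ref.~\cite{YK} into a formula.

We first define the class. The road is an infinite single lane, time is
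discrete, and vehicle $i$ follows vehicle $i-1$. Its position is $x_i(t)$ and
its headway is $h_i=x_{i-1}-x_i-1$. The letter $K\ge1$ denotes a fixed
constant. The initial spacings $h_i(0)+1\geq 1$ are independent and
identically distributed (i.i.d.), with mean $1/\rho$ and second moment at most
$K/\rho^2$. The preferred velocities are $v_i^F=v_0+u_i$ with $v_0>0$. The
$u_i$ are i.i.d., with a bounded density $p(u)$ on $[0,K]$ such that
$p(u)\to p_0>0$ as $u\to0$. The uniform distribution on $[2,4]$ used in
ref.~\cite{YK} has $v_0=2$ and $p_0=1/2$.

An unobstructed vehicle has the free velocity
\begin{equation}
w_i^t=v_i^F+\xi_i^t\in[0,K],\qquad
\xi_i^t=\phi\bigl(u_i;(\omega_i^{t+k})_{k\in\mathbb Z}\bigr),
\end{equation}
where the symbols $\omega_i^t$ are i.i.d. The symbols, the $u_i$ and the
initial spacings are mutually independent. We assume that $\phi$ has mean zero
for each $u$, is mean-square continuous at $u=0$, and changes by at most
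$Ke^{-r/K}$ when only the symbols with $|k|\ge r$ are changed. Put
$W_i(s,t)=\sum_{s\le r<t}\xi_i^r$ and
\begin{equation}
\sigma^2=\lim_{t\to\infty}t^{-1}E\,W(0,t)^2\ \ \mbox{at }u=0,
\qquad A=\sigma^2p_0 .
\end{equation}
We assume $\sigma>0$.

All vehicles obey the same update rule, which uses only the data of the
vehicle and the motion of those ahead of it. The distance lost by braking is
\[
D_i(s,t)=v_i^F(t-s)+W_i(s,t)-[x_i(t)-x_i(s)].
\]
We require only two properties of the rule.
\begin{description}
\item[(B1)] A vehicle never reverses, collides, or exceeds its free velocity:
$h_i(t)\ge0$ and $0\le x_i(t+1)-x_i(t)\le w_i^t$.
\item[(B2)] It recovers when the road is clear: if $h_i(r)>K$ for $s<r\le t$,
then $D_i(s,t)\le\kappa_i(s)$. Here $\kappa_i(s)\ge0$ is a function of $u_i$
and $\omega_i$ with $E[e^{\kappa_i(s)/K}\mid u_i]\le2$.
\end{description}

A deterministic CML in this class is the following. Each driver carries a
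logistic map $z^{t+1}=4z^t(1-z^t)$, started from $z^0=\sin^2\pi y$ with $y$
uniform in $[0,1]$. Let $\xi^t=a_0(z^t-1/2)$ with $0<a_0<2v_0$. Then
$\xi^t=-(a_0/2)\cos(2^{t+1}\pi y)$, so the symbols are the binary digits of
$y$ and $\sigma^2=a_0^2/8$. A vehicle with velocity $v$, initially zero, and
headway $h$ advances by $\min(v,h)$. With $F=\min(v+a_0,w^{t+1})$, its next
velocity is the smaller of $w^{t+1}$ and
\begin{equation}
\begin{cases}
h, & h<v,\\
v+(F-v)(h-v)/(3v), & v\le h<4v,\\
F, & h\ge4v.
\end{cases}
\end{equation}
The first two lines are the sudden braking and slowing-down maps of
ref.~\cite{YK}. On a clear road $v^t$ reaches $w^t$ in a bounded number of
steps and then stays equal to it, so (B2) holds with a constant $\kappa$. Note
that braking here does not disturb the chaotic variable. In the original CML
it does, and our proof does not cover that model.

A second example is the NS model with any $v_{\max}$ and braking probabilities
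$p_{\max}-u_i\ge0$, where $0<p_{\max}<1$. With $\omega_i^t$ uniform in
$[0,1]$, we have $w_i^t=v_{\max}-{\bf 1}[\omega_i^t<p_{\max}-u_i]$ and
$\sigma^2=p_{\max}(1-p_{\max})$. On a clear road the free velocity is regained
after $v_{\max}$ steps without random braking. The waiting time has an
exponential tail, which gives (B2).

We now state the results. Let $n(t)$ be the number of vehicles in a section
$(X,X+l_0]$ of fixed length $l_0\ge K$. Let the current $J(t)$ be the number
of vehicles with $x_i(t-1)\le X<x_i(t)$, so that $J\le n\le l_0+1$. We discard
$T$ steps and record the next $T$. The PSD of the signal $I=n$ or $J$ is
\begin{equation}
S_I(f)=\frac1T\Bigl\langle\Bigl|\sum_{t=T}^{2T-1}I(t)e^{-2\pi ift}\Bigr|^2
\Bigr\rangle,\qquad |f|\le\frac12,
\end{equation}
where $\langle\cdot\rangle$ is the average over the samples and over $X$. We
write $\bE$ and $\bP$ for expectation and probability with $t$ chosen
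uniformly from the record. Positive constants $c$, $C$ depend only on the
model and on the number $\nu$ below; $c_\epsilon$, $C_\epsilon$ may depend on
$\epsilon$ as well.

\stmt{Theorem}{Let $\ell=1/f$. The following hold uniformly in
$T\ge\rho^{-4}\ell^2$.

{\rm(i)} As $\rho\to0$ and $f\to0$ in any manner,
\begin{equation}
\int_{-f}^{f}S_J(f')\,df'=(1+o(1))\,\rho v_0^2
\max\Bigl\{\frac1{A\ln(1/f)},\ \rho\Bigr\}.
\label{main}
\end{equation}

{\rm(ii)} Fix $0<\nu<1/2$. If $\ell\ge C$ and $A\rho\ln\ell\le1-2\nu$, then
for both $I=n$ and $I=J$,
\begin{equation}
\frac{c\rho}{\ln^2(1/f)}\le\int_f^{2f}S_I(f')\,df'\le C\rho .
\label{octave}
\end{equation}

{\rm(iii)} In the same range, with $o(1)\to0$ as $\ell\to\infty$,
\begin{equation}
\frac c\ell\le\bP(h_0(t)>\ell)\le\frac{C\ln\ell}{\ell},\qquad
\bE\min(h_0(t),\ell)=(A+o(1))\ln\ell .
\label{headway}
\end{equation}}

A spectrum $1/f^\alpha$ has power proportional to $f^{1-\alpha}$ in an octave.
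Thus Eq.~(\ref{octave}) says that $\alpha=1$, over a number of octaves
proportional to $1/\rho$. Equations~(\ref{main}) and (\ref{headway}) are the
integrated forms of
\begin{equation}
S_J(f)+S_J(-f)\approx\frac{\rho v_0^2}{Af\ln^2f},\qquad
\mbox{headway density}\approx\frac A{h^2};
\label{informal}
\end{equation}
we do not claim these two formulas pointwise. The value $\rho^2v_0^2$ in
Eq.~(\ref{main}) is the weight of the mean current at zero frequency. Hence
the power law really ends at $\ln(1/f)\sim1/(A\rho)$.

The origin of these laws is a hierarchy of clusters. A vehicle which is faster
than its cluster by a small amount $u$ repeatedly falls behind by about
$\sigma^2/u$. Among $m$ vehicles the values of $u$ extend down to $1/m$, so
they should occupy a length $Am\ln m$. The density around a vehicle then
decreases logarithmically with the scale. To prove this we compare the
vehicles with Brownian queues in series. Comparisons of this kind go back to
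Glynn and Whitt\cite{GW}; see ref.~\cite{BM}, and ref.~\cite{LS} for queues
with random service laws. Here the error must be $o(m\ln m)$, so even a
logarithmic error per vehicle would be too large. The first two lemmas provide
this accuracy.

We extend $x_i$, $W_i$ and $D_i$ to real times by linear interpolation. We
increase $\kappa_i$ by $K+1$, and put $\kappa_i(s)=\kappa_i(\lfloor s\rfloor)$
for $s\ge0$ and $\kappa_i(s)=0$ for $s<0$. Large numbers are rounded where
integers are needed. In Lemmas 1 and 2 the $u_i$ are held fixed. We use the
norm $\|Z\|=\inf\{\lambda>0:Ee^{|Z|/\lambda}\le2\}$. For a process with
increments $V(s,r)$ and for $0<a\le K$, let
\[
R_a[V](s)=\sup_{r\ge s}\{|V(s,r)|+\kappa(r)-a(r-s)\}.
\]

\stmt{Lemma 1}{Both $R_a[W](s)$ and $\sup_{r\le s}\{|W(r,s)|-a(s-r)\}$ have
norm at most $C/a$. For each $\gamma>0$ there are $\delta,K'>0$ and a standard
Brownian motion $B$, built from the symbols of the vehicle and independent
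auxiliary variables, such that $V=W-\sigma B$ satisfies
$\|R_a[V](s)\|\le C/a$ for all $u$, and $\|R_a[V](s)\|\le\gamma/a+K'$ for
$u\le\delta$.}

We use two elementary facts. First, if $Z_k\ge0$ have bounded norms, a union
bound gives $\|\sup_{k\ge0}(Z_k-ak)\|=O(\ln(2+1/a))$, which is at most
$\gamma/a+K'$ for large $K'$. This disposes of $\kappa$, of fractional times,
and of the incomplete blocks below. Second, let $\zeta_k$ be martingale
differences with $E[e^{\theta\zeta_k}\mid\mbox{past}]\le e^{g\theta^2}$ for
$|\theta|\le\theta_0$. The maximal inequality for the exponential
supermartingale gives
\begin{equation}
P\Bigl(\sup_{r}\Bigl\{\Bigl|\sum_{0\le k<r}\zeta_k\Bigr|-ar\Bigr\}>y\Bigr)
\le2e^{-y\min(a/g,\theta_0)}.
\label{ville}
\end{equation}

Let $E_{<t}$ be the expectation given the symbols before $t$. Following
Gordin\cite{Go}, put
$\chi_t=\sum_{r\ge t}E_{<t}\xi^r-\sum_{r<t}(\xi^r-E_{<t}\xi^r)$. Then
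$|\chi_t|\le C$, and
$W(s,t)+\chi_t-\chi_s=\sum_r(E_{<t}-E_{<s})\xi^r$ is a martingale in $t$ with
bounded stationary ergodic differences. Equation~(\ref{ville}) gives the bounds
$C/a$ for $W$ and for $\sigma B$. The backward bound follows because the
assumptions on $\phi$ are symmetric in time.

Now cut time into blocks of length $N$. Let $\tilde W_k$ be the expectation of
the increment of $W$ over block $k$, given the symbols in that block. The
$\tilde W_k$ are i.i.d.\ and differ from the true increments by at most $C$.
At $u=0$, the martingale central limit theorem shows that $\tilde W_k/\sqrt N$
tends to a Gaussian of variance $\sigma^2$, together with its second moment.
For a large fixed $N$ we can therefore construct $B$, independently in each
block, so that its block increments $\tilde B_k$ satisfy
$E(\tilde W_k-\sigma\tilde B_k)^2\le\gamma N/2$. By continuity the same $B$
gives the bound $\gamma N$ for all $u$ below some $\delta$.

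Let $\zeta_k$ be the increment of the martingale over block $k$ minus
$\sigma\tilde B_k$. It has conditional mean zero and conditional variance at
most $2\gamma N+C\le3\gamma N$, and $|\zeta_k|\le CN+\sigma|\tilde B_k|$. By
Taylor expansion, Eq.~(\ref{ville}) applies with $g=2\gamma N$, some
$\theta_0>0$, and $aN$ in place of $a$. The resulting norm is at most
$C\gamma/a+K'$, and we rename $\gamma$.\done

Consider the vehicles $1,\dots,m$. A {\em chain} is a sequence of real times
$t_0\le t_1\le\dots\le t_m=t$. On a chain we write $\tau_j=t_j-t_{j-1}$,
$\kappa_j=\kappa_j(t_{j-1})$ and $W_j=W_j(t_{j-1},t_j)$, and likewise $V_j$
and $B_j$. For positive $b_1,\dots,b_m$ we define three suprema over all
chains ending at $t$:
\begin{align*}
G(b)&=\sup\sum_j(-W_j+\kappa_j-b_j\tau_j),\\
\Gamma(b)&=\sup\sum_j(|V_j|+\kappa_j-b_j\tau_j),\\
Q(b)&=\sup\Bigl\{\sigma B'(t_0,t)-\sum_j(\sigma B_j+b_j\tau_j)\Bigr\},
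\end{align*}
where $B'$ is one more independent Brownian motion.

The law of $Q$ follows from the Brownian Burke theorem\cite{HW,OY}. For
independent two-sided Brownian motions $B$, $B'$ and $b>0$, let
$y(t)=\inf_{s\le t}\{\sigma B'(s)+\sigma B(s,t)+b(t-s)\}$. The theorem states
that $y/\sigma$ has standard Brownian increments, and that $\sigma B'(t)-y(t)$
is exponential with mean $\sigma^2/b$ and independent of the increments of $y$
before $t$. By iteration, $Q(b)$ is a sum of independent exponential variables
with means $\sigma^2/b_j$.

\stmt{Lemma 2}{Let $0<\epsilon<1/4$, and take $\gamma=\epsilon^2$ in Lemma 1.
Suppose that $0<b_j\le2K$, and that $b_j\ge\delta/4$ whenever $u_j>\delta$.
Put $U=\sum_j1/b_j$ and $d=\min_jb_j$. Then, for $y\ge0$,
\begin{align}
P\bigl(\Gamma(\epsilon b)>C\epsilon U+C_\epsilon m+y\bigr)
&\le e^{-c_\epsilon dy},\label{Gamma}\\
P\bigl(G(b)>(\sigma^2+C\epsilon)U+C_\epsilon m+y\bigr)
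&\le3e^{-c_\epsilon dy}.\label{G}
\end{align}}

To prove this, put $a_j=\epsilon b_j/2$ and $R_j=R_{a_j}[V_j]$. If
$u_j>\delta$ then $a_j\ge\epsilon\delta/8$. So, after enlarging $K'$, we have
$\|R_j(s)\|\le\gamma/a_j+K'$ for every $j$ and $s$. Let $\lambda_j$ be this
bound rounded up to a power of two. Given a chain, round $t_{j-1}$ down to a
point $s_j$ of the grid $t-(\lambda_j^2/\gamma)\{0,1,2,\dots\}$. The
definition of $R_j$, used at $t_{j-1}$ and at $t_j$, gives
\begin{equation}
|V_j|+\kappa_j-2a_j\tau_j\le2R_j(s_j)+2a_j\lambda_j^2/\gamma-a_j\tau_j .
\label{term}
\end{equation}

We treat each power of two $\lambda$ separately. Let $j_1>\dots>j_r$ be the
vehicles with $\lambda_j=\lambda$, and set $j_0=m+1$ and $s_{j_0}=t$. Their
rounded times are determined by the numbers $k_q\ge0$ of grid steps from
$s_{j_{q-1}}$ down to $s_{j_q}$. Define
\[
Z_\lambda=4^{-r}\sum_{k_1,\dots,k_r\ge0}\ \prod_{q=1}^r
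(1+k_q)^{-2}\exp\bigl[R_{j_q}(s_{j_q})/\lambda\bigr].
\]
Since the vehicles have independent noises, the $Z_\lambda$ are independent
and $EZ_\lambda\le1$. Keeping one term of the sum gives, for every chain,
\[
\sum_qR_{j_q}(s_{j_q})\le\lambda\ln Z_\lambda+\lambda r\ln4
+2\lambda\sum_q\ln(1+k_q).
\]
We have $k_q\le1+(\gamma/\lambda^2)\sum_{j_q\le j<j_{q-1}}\tau_j$, and hence
$\sum_q\ln(1+k_q)\le r\ln2+\sum_{j=1}^m\ln(1+\gamma\tau_j/\lambda^2)$. The sum
of $\lambda\ln(1+x^2/\lambda^2)$ over all powers of two is at most $Cx$.
Therefore
\[
\sum_jR_j(s_j)\le Y+C\sum_j\bigl(\lambda_j+\sqrt{\gamma\tau_j}\bigr),
\qquad Y=\sum_\lambda\lambda\ln Z_\lambda .
\]
We insert this into Eq.~(\ref{term}) and use
$2C\sqrt{\gamma\tau}-a\tau\le C^2\gamma/a$. This gives
$\Gamma(\epsilon b)\le2Y+C\gamma\sum_j1/a_j+C_\epsilon m$. By Jensen's
inequality $E\exp(Y/\max_j\lambda_j)\le1$, and
$\max_j\lambda_j\le C_\epsilon/d$. This proves Eq.~(\ref{Gamma}).

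For Eq.~(\ref{G}) we use
\[
G(b)\le Q((1-2\epsilon)b)+\Gamma(\epsilon b)
+\sup_{s\le t}\{-\sigma B'(s,t)-\epsilon d(t-s)\}.
\]
The last term is exponential with mean $\sigma^2/(2\epsilon d)$. The first
satisfies $Ee^{\theta Q}\le e^{\theta EQ/(1-\epsilon)}$ for
$\theta=\epsilon(1-2\epsilon)d/\sigma^2$. Adding the three tail bounds
completes the proof.\done

The chains control the actual motion in both directions. By (B1), every chain
with $t_0\ge0$ satisfies
\begin{equation}
x_m(t)\le x_0(t_0)+\sum_j(v_j^F\tau_j+W_j).
\label{upper}
\end{equation}
Conversely, we can {\em trace back} from an integer time $t_j$. Let $t_{j-1}$
be the last integer time not exceeding $t_j$ at which $h_j\le K$, or $0$ if
there is none. Then (B2) gives
\begin{equation}
x_j(t_j)\ge x_{j-1}(t_{j-1})+v_j^F\tau_j+W_j-\kappa_j,
\label{lower}
\end{equation}
with $x_j(0)$ in place of $x_{j-1}(0)$ when $t_{j-1}=0$.

We call a scale $M$ {\em admissible} if
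\begin{equation}
A\rho\ln M\le1-\nu,\qquad AM\le\rho\sqrt T .
\label{adm}
\end{equation}
Statements about admissible $M$ are meant for $M$ sufficiently large,
depending on $\epsilon$ where it occurs. In particular $\rho$ and $M^2/T$ are
$o(1)$, and the condition of Lemma 2 holds for all the $b_j$ used below. In
the range of part (ii), every $M\le\ell\ln\ell$ satisfies Eq.~(\ref{adm}). We
call a vehicle {\em slow} if $u_i\le1/M$, which has probability
$q\sim p_0/M$. Slow vehicles are hardly obstructed:

\stmt{Lemma 3}{For admissible $M$ and $1\le r\le T$,
$\ \bE[D_0(t-r,t+r)\mid u_0]\le Cr(u_0+1/M)$.}

Let $G_m$ be the quantity $G$ for the vehicles $1-m,\dots,0$, with final time
$3T$ and $b_j=u_j+1/M$. Put $e_j=(\sigma^2+C\epsilon)/b_j+C_\epsilon+1$. By
Eq.~(\ref{G}) and a union bound over $m$, there is $Y\ge0$ such that
$G_m\le e_{1-m}+\dots+e_0+Y$ for all $m$, and
$P(Y>y\mid u)\le C_\epsilon Me^{-c_\epsilon y/M}$. Since
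$E(1/b_j)\sim p_0\ln M$, we can fix $\epsilon$, depending on $\nu$, so that
$Ee_j\le(1-\nu/2)/\rho$. Then $E[Y\mid u]\le CM\ln M$.

The sequence $e_{-1}+\dots+e_{-k}-[x_{-k}(0)-x_0(0)]$, $k\ge0$, is a random
walk independent of $u_0$. Its drift is at most $-\nu/(2\rho)$, and its step
variance is at most $C(M+\rho^{-2})$. Kingman's inequality\cite{Ki} bounds the
mean of its supremum $Z$ by the variance divided by twice the absolute drift.
Thus $EZ\le C(M+1/\rho)$.

Now trace back from vehicle $0$ at time $3T$. If $m$ vehicles are passed
without reaching time $0$, Eq.~(\ref{lower}) gives $x_0(3T)\ge x_{-m}(0)-G_m$.
The right side tends to infinity with $m$, so time $0$ is reached at some
vehicle $1-m$. Then
\[
x_0(3T)\ge x_{1-m}(0)+3T(v_0-1/M)-G_m\ge x_0(0)+3T(v_0-1/M)-e_0-Y-Z .
\]
Hence $E[D_0(0,3T)\mid u_0]\le3T(u_0+1/M)+C(M\ln M+1/\rho)$. The last term is
at most $CT/M$ by Eq.~(\ref{adm}). Since $D_0$ is nonnegative and additive,
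averaging over $t$ proves the lemma.\done

We next estimate the length $L_k(t)=x_0(t)-x_k(t)$ of a cluster. Let $E_k$ and
$P_k$ be conditional on the event that vehicle $0$ is slow and $1,\dots,k$ are
not.

\stmt{Lemma 4}{For $\epsilon>0$, admissible $M$ and integer $s\ge T/2$,
\begin{gather}
E_kL_k(s)\le(A+\epsilon)k\ln M+C_\epsilon\bigl(\sqrt{kM}+k^2/M\bigr),
\label{cluster}\\
\bE\bigl[(h_0(t)+1){\bf 1}[u_0>1/M]\bigr]\le(A+o(1))\ln M,\label{mean}\\
\bE\max_{|r|\le M^2}|x_0(t+r)-x_0(t)-v_0r|\le CM\ln M .\label{rigid}
\end{gather}}

Put $b_j=u_j-u_0$. We apply Eq.~(\ref{lower}) to the vehicles $k,\dots,1$ and
(B1) to vehicle $0$. The initial length $L_k(0)$ enters only if $t_0=0$, and
so
\begin{equation}
L_k(s)\le G((1-2\epsilon)b)+\sup_{r\le s}\{W_0(r,s)-\epsilon d(s-r)\}
+\bigl(L_k(0)-\epsilon dT/2\bigr)_+ .
\label{three}
\end{equation}
By Lemmas 1 and 2, the first two terms together exceed
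$(\sigma^2+C\epsilon)U+C_\epsilon k+y$ with probability at most
$Ce^{-c_\epsilon dy}$, given the $u_j$.

Under $P_k$ the density of $u_0$ is at most $CM$. Given $u_0$, the mean of
$1/b_j$ is at most $(p_0+\epsilon)\ln[1/(M^{-1}-u_0)]+C_\epsilon$. Hence
$E_kU\le(p_0+2\epsilon)k\ln M$. The event $d\le x$ requires both $u_0$ and
some $u_j$ to lie within $x$ of $1/M$, so
$P_k(d\le x)\le C\min(Mx,kMx^2)$. This gives $E_k(1/d)\le C\sqrt{kM}$. It also
bounds the mean of the last term of Eq.~(\ref{three}) by
$C_\epsilon ME[L_k(0)^2]/T\le C_\epsilon k^2/M$. After renaming $\epsilon$ we
obtain Eq.~(\ref{cluster}).

By invariance under a shift of the labels, the left side of Eq.~(\ref{mean})
equals $\sum_kq^2(1-q)^k\bE_kL_k(t)$. Here we use that vehicle $k+1$ has no
effect on $L_k$. Thus Eq.~(\ref{mean}) follows from Eq.~(\ref{cluster}).

For Eq.~(\ref{rigid}), fix $\epsilon=1/8$ in Eq.~(\ref{three}). A union bound
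over the integer times gives
\[
\bE_k\max_{|r|\le M^2}L_k(t+r)\le C(k+\sqrt{kM})\ln M+Ck^2/M .
\]
The nearest slow vehicle at or ahead of $0$ is $-k$ with probability
$q(1-q)^k$. Its maximal distance from vehicle $0$ during $|r|\le M^2$ thus has
mean at most $CM\ln M$. Its own displacement differs from $v_0r$ by at most
$M+\max|W_{-k}|+D_{-k}(t-M^2,t+M^2)$, where the maximum is over increments
from $t$ within this period. The vehicles behind it do not affect this
quantity, which has mean at most $CM$ by Lemma 1 with $a=1/M$ and Lemma
3.\done

The cluster cannot be much shorter than this upper bound.

\stmt{Lemma 5}{For $\epsilon>0$ and admissible $m$,
\begin{equation}
\bP\bigl(L_m(t)<(A-\epsilon)m\ln m\bigr)\le m^{-c_\epsilon}.
\label{short}
\end{equation}
For fixed $z>0$, admissible $M\to\infty$ and $m=zM/\ln M$,
\begin{equation}
L_m(t)/M\to Az\quad\mbox{in probability under }\bP .
\label{lln}
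\end{equation}}

Put $\eta=m^{\epsilon-1}$ and $b_j=u_j+3\eta$. Take a chain which attains
$Q((1+\epsilon)b)$, and let $H=\sum_j(-W_j-u_j\tau_j)$ on this chain. Then
\[
H\ge Q((1+\epsilon)b)-\Gamma(\epsilon b)
-\sup_{s\le t}\{\sigma B'(s,t)-\eta(t-s)\}+2\eta(t-t_0),
\]
and also $H\le G(u+\eta)+\eta(t-t_0)$. We have $EU\sim(1-\epsilon)p_0m\ln m$,
and the variances of $U$ and $Q$ are at most $Cm/\eta=Cm^{2-\epsilon}$. We use
Chebyshev's inequality for deviations of size $m$, and Lemma 2 with $y=m$.
Outside an event of probability $C_\epsilon m^{-\epsilon}$, they give
\[
(A-C\epsilon)m\ln m+2\eta(t-t_0)\le H\le Cm\ln m+\eta(t-t_0).
\]
In particular $t-t_0\le Cm^{2-\epsilon}\ln m$, and so $t_0\ge0$. By
Eq.~(\ref{upper}),
\[
L_m(t)\ge H+[x_0(t)-x_0(t_0)-v_0(t-t_0)].
\]
Equation~(\ref{rigid}) at the scale $m^{1-\epsilon/3}$ shows that the bracket
is at least $-m$, except with probability $Cm^{-\epsilon/3}\ln m$. Renaming
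$\epsilon$ gives Eq.~(\ref{short}).

For Eq.~(\ref{lln}), let $L'$ be the sum of the spacings of those vehicles
among $1,\dots,m$ which are not slow. Since $mq\to0$, we have $L'=L_m$ with
probability tending to one. Thus $L'/M\ge Az-o(1)$ in probability by
Eq.~(\ref{short}), while its mean is at most $Az+o(1)$ by Eq.~(\ref{mean}). A
nonnegative variable with these two properties converges to $Az$ in
probability.\done

We can now derive the headway distribution, part (iii).
Equation~(\ref{mean}) with $M=\ell$ gives
$\bE\min(h_0,\ell)\le(A+o(1))\ln\ell$. For the reverse inequality, take
$m=\ell/\ln^2\ell$ and apply Eq.~(\ref{short}) to
$\sum_{j=1}^m\min(h_j,\ell)\ge\min(L_m-m,\ell)$. The upper bound on the tail
is then Markov's inequality. The lower bound follows once we show that, for a
small fixed $\epsilon$ and admissible $M$,
\begin{equation}
\bP\bigl(h_0(t)>\epsilon^2M\mid u_0\le1/M\bigr)\ge1/4 .
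\label{gap}
\end{equation}

Take $\gamma=\epsilon^2$ and $\tau=\epsilon^2M^2$. With all increments taken
over $[t,t+\tau]$,
\[
h_0(t+\tau)-h_0(t)=[x_{-1}(t+\tau)-x_{-1}(t)-v_0\tau]-\sigma B_0
-[V_0+u_0\tau-D_0].
\]
For a slow vehicle the last bracket has mean absolute value at most
$C\epsilon^2M$, by Lemma 1 with $a=1/M$ and Lemma 3. So it exceeds
$4C\epsilon^2M$ in absolute value with probability at most $1/4$. The Gaussian
$\sigma B_0$ is independent of the first bracket and has standard deviation
$\sigma\epsilon M$. Hence $|h_0(t+\tau)-h_0(t)|\le\epsilon^2M$ has conditional
probability at most $1/4+C'\epsilon\le1/3$. Otherwise one of the two headways
exceeds $\epsilon^2M$. Shifting $t$ by $\tau$ changes a probability by at most
$\tau/T=o(1)$, and Eq.~(\ref{gap}) follows.\done

We turn to the PSD. The average over $X$ is related to the vehicles by
Campbell's formula,
\begin{equation}
\Bigl\langle\sum_i\Phi_i(X)\Bigr\rangle=\rho E\int\Phi_0(X)\,dX,
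\label{campbell}
\end{equation}
where $\Phi_i\ge0$ is a function of $X$ and of the trajectories, both as seen
from vehicle $i$. In particular $\langle n\rangle=\rho l_0$. By Parseval's
identity the total power of either signal is at most $C\rho$, which is the
upper bound in Eq.~(\ref{octave}).

For part (i), let $M$ be admissible and $N(t)=\sum_{s=1}^MJ(t+s)$. This is the
number of intervals $[x_i(t),x_i(t+M))$ which contain $X$.
Equation~(\ref{campbell}) expresses its second moment through the overlaps of
these intervals:
\[
\frac1T\sum_{t=T}^{2T-1}\langle N(t)^2\rangle
=\rho\,\bE\Bigl[y+2\sum_{j\ge1}\bigl(y-x_{-j}(t)+x_0(t)\bigr)_+\Bigr],
\qquad y=x_0(t+M)-x_0(t).
\]
Equation~(\ref{rigid}) at the scale $\sqrt M$ gives $y/M\to v_0$ in
probability. By Eq.~(\ref{lln}) and monotonicity in $j$, the bracket divided
by $M^2/\ln M$ converges in probability to
$2\int_0^\infty(v_0-Az)_+dz=v_0^2/A$. Since $y\le KM$ and the spacings are at
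least one, this ratio never exceeds $C\ln M$. By Eq.~(\ref{short}) it is at
most $C$ outside an event of probability $M^{-c}$. So its mean converges too.

Let $F_M(f)=[\sin\pi Mf/(M\sin\pi f)]^2$. Parseval's identity now gives
\begin{equation}
\int_{-1/2}^{1/2}F_MS_J\,df'=(1+o(1))\frac{\rho v_0^2}{A\ln M},
\end{equation}
since the ends of the record contribute only $O(\rho M/T)$. For
$M=\ell/\ln\ell$ we have $F_M\ge1-o(1)$ on $[-f,f]$. For $M=\ell\ln\ell$ we
have $F_M\le1$ on $[-f,f]$ and $F_M\le1/\ln^2\ell$ outside it, where the power
is at most $C\rho$. This proves Eq.~(\ref{main}) when
$A\rho\ln\ell\le1-2\nu$.

For smaller $f$, monotonicity in $f$ bounds the integral in Eq.~(\ref{main})
above by $(1+o(1))\rho^2v_0^2/(1-2\nu)$. The mean current over the record is
$\bar J=(1+o(1))\rho v_0$, by Eqs.~(\ref{campbell}) and (\ref{rigid}). For any
$M$, admissible or not, the Cauchy--Schwarz inequality gives
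$\int F_MS_J\,df'\ge\bar J^2T/(T+M)$. For $M=\ell/\rho=o(T)$, the frequencies
outside $[-f,f]$ contribute only $O(\rho^3)$. So the integral is at least
$(1-o(1))\rho^2v_0^2$. As $\nu$ is arbitrary, part (i) follows.\done

It remains to prove the lower bound in Eq.~(\ref{octave}). The idea is that a
long empty interval followed by a cluster produces power in every band. Let
$\psi$ have a smooth Fourier transform $\hat\psi$, supported in $[1,2]$ and
nonzero on $(1,2)$. We claim that for every $C_0$ there is $\Lambda$ such that
each positive measure $\mu$ with
\begin{equation}
\mu([-\Lambda,0))=0,\qquad\mu([0,C_0])\ge1,\qquad
\int\frac{\mu(dy)}{(1+|y|)^2}\le C_0
\label{mu}
\end{equation}
satisfies $\max_{|y|\le\Lambda}|\psi*\mu(y)|\ge1/\Lambda$.

Indeed, otherwise a vague subsequential limit of counterexamples, as
$\Lambda\to\infty$, is a nonzero tempered measure on $[0,\infty)$ with
$\psi*\mu=0$. Its Fourier transform vanishes on $(1,2)$. But this transform is
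the distributional boundary value of a function holomorphic in a half-plane,
and such a boundary value cannot vanish on an interval unless it vanishes
identically. This proves the claim. Since Eq.~(\ref{mu}) also bounds the
derivative of $\psi*\mu$ on $[-\Lambda-1,\Lambda+1]$, we have
$|\psi*\mu|\ge1/(2\Lambda)$ on a subinterval of fixed length.

We apply the claim to the rescaled record
\[
\mu=\frac{\ln\ell}{\ell}\sum_{s=T}^{2T-1}I(s)\,\delta_{(s-t)/\ell},
\]
and call $(X,t)$ {\em good} if Eq.~(\ref{mu}) holds. Put $m=\ell/\ln\ell$ and
$M=(K\Lambda+2)\ell/\epsilon^2$, with $\epsilon$ from Eq.~(\ref{gap}). We
condition on vehicle $0$ being slow, and consider three events:
\begin{description}
\item[(a)] $h_0(t)>(K\Lambda+2)\ell$;
\item[(b)] $t+C_0\ell<2T$ and $x_m(t+C_0\ell)>x_0(t)+\ell$;
\item[(c)] at each time $s$ with $|s-t|\le\ell\ln\ell$, the interval
$[x_0(t),x_0(t)+2\ell]$ contains at most $C_1m$ vehicles, where
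$C_1=2(K+2)/A+3$.
\end{description}

By Eq.~(\ref{gap}), (a) has conditional probability at least $1/4$. With
probability tending to one, none of $1,\dots,m$ is slow.
Equation~(\ref{cluster}) and Markov's inequality then give
$L_m(t+C_0\ell)\le20A\ell$ with probability at least $0.9-o(1)$. By Lemmas 1
and 3, vehicle $0$ advances by $v_0C_0\ell+o(\ell)$ in conditional
probability. So (b) has probability at least $0.9-o(1)$ if
$C_0\ge(20A+2)/v_0$.

For (c) we must allow for the conditioning on a rare event. Let $\cal B$ be
the event that $x_{km}(s)-x_{(k+1)m}(s)<A\ell/2$ for some integer
$|k|\le\ln^3\ell$ and some $s=t+r\ell$ with integer $|r|\le2\ln\ell$.
Equation~(\ref{short}) and a union bound give $\bP({\cal B})\to0$; each time
shift costs at most $2\ell\ln\ell/T$. Outside $\cal B$, (c) holds with
vehicle $0$ replaced by any $i$ in $[0,\ell)$. This is because the vehicles
counted have labels within $C\ell\ln\ell$ of $i$, and at the nearest time
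$t+r\ell$ they lie in an interval of length $(K+2)\ell$. The number $\cal N$
of slow vehicles in $[0,\ell)$ has a bounded second moment, and so
\[
\ell\,\bP(u_0\le1/M,\ \mbox{(c) fails})
\le\bE[{\cal N}{\bf 1}_{\cal B}]\le C\bP({\cal B})^{1/2}\to0 .
\]
Since $\ell q\ge c$, the conditional probability of (c) tends to one. Hence,
without conditioning, (a)--(c) hold together with probability at least
$c/\ell$.

On this event take $X\in[x_0(t),x_0(t)+\ell]$. By (a), the signal vanishes
during $[t-\Lambda\ell,t]$. By (b), at least $m+1$ vehicles cross $X$ by time
$t+C_0\ell$. These are the first two conditions in Eq.~(\ref{mu}). By (c), the
average of $n(s)$ over these $X$ is at most $l_0C_1m/\ell$ when
$|s-t|\le\ell\ln\ell$. At the other times we use $n(s)\le l_0+1$. The average
over $X$ of the integral in Eq.~(\ref{mu}) is thus at most a constant $C_2$,
which does not depend on $C_0$ or $\Lambda$. We choose
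$C_0=\max\{2C_2,(20A+2)/v_0\}$, and then $\Lambda$. At least half of these $X$
are good. Vehicle $0$ is the first vehicle behind each of them, so no point is
counted twice in Eq.~(\ref{campbell}). Therefore $(X,t)$ is good with
probability at least $c\rho$.

Finally, put $\Psi(r)=\ell^{-1}\sum_{s=T}^{2T-1}\psi((r-s)/\ell)I(s)$, which
equals $(\psi*\mu)((r-t)/\ell)/\ln\ell$. By Poisson summation this filter has
the transfer function $\hat\psi(\ell f')$, supported in $[f,2f]$. For good
$(X,t)$, the claim gives
$\sum_{|r-t|\le(\Lambda+1)\ell}|\Psi(r)|^2\ge c\ell/\ln^2\ell$. When we sum
over $t$, each $r$ is counted at most $C\ell$ times. Parseval's identity gives
\[
\int_f^{2f}S_I\,df'\ge\frac cT\sum_r\langle|\Psi(r)|^2\rangle
\ge\frac{c\rho}{\ln^2\ell},
\]
and the proof of the theorem is complete.\done

Yukawa and Kikuchi pointed out that their power law was observed in a
non-stationary state. In the present class the power law is not a transient,
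because the theorem is uniform in all $T\ge\rho^{-4}f^{-2}$. The time $T$ only
limits the lowest frequency covered. This frequency decreases as $T^{-1/2}$,
like the inverse cluster size of ballistic traffic\cite{BKR}.

To summarize, we proved the exponent $\alpha=1$ for the local density and the
current, and the exponent $2$ for the headways, in dilute single-lane traffic
with any braking rule satisfying (B1) and (B2). No tuning to a jamming
transition is needed, and the dynamics may be deterministic. In the power-law
range, Eqs.~(\ref{main}) and (\ref{headway}) combine into
\[
\int_{-f}^fS_J(f')\,df'\sim\frac{\rho v_0^2}{\bE\min(h,1/f)},
\]
which is a quantitative form of the proposal of ref.~\cite{YK} that the
headways determine the spectrum. The exponent agrees with the highway value of
Musha and Higuchi. The theorem does not decide the status of the values $1.8$
and $3.0$, which were measured with a different free map at $\rho=0.19$, close
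to jamming. Sharp cluster edges alone would give $1/f^2$, so $1.8$ may be a
crossover value, but we have not proved this. The congested phase and the
effect of overtaking also remain open.

A related phenomenon is the power-law spectrum of granular flow in a narrow
pipe\cite{PH}. Grains of unequal size have unequal terminal velocities, and
collisions with the wall supply fluctuations. A grain can, however, push the
one ahead of it, which violates (B1). It would be interesting to know whether
Eq.~(\ref{informal}) survives this transfer of momentum.

\begin{thebibliography}{99}
\bibitem{MH} T. Musha and H. Higuchi: Jpn. J. Appl. Phys. {\bf 15} (1976)
1271; {\bf 17} (1978) 811.
\bibitem{TT} M. Takayasu and H. Takayasu: Fractals {\bf 1} (1993) 860.
\bibitem{NP} K. Nagel and M. Paczuski: Phys. Rev. E {\bf 51} (1995) 2909.
\bibitem{YK} S. Yukawa and M. Kikuchi: {\it Density Fluctuations in Traffic
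Flow}, J. Phys. Soc. Jpn. {\bf 65} (1996) 916; arXiv:chao-dyn/9601005.
\bibitem{BKR} E. Ben-Naim, P. L. Krapivsky and S. Redner: Phys. Rev. E
{\bf 50} (1994) 822.
\bibitem{BFL} I. Benjamini, P. A. Ferrari and C. Landim: Stoch. Proc. Appl.
{\bf 61} (1996) 181.
\bibitem{KF} J. Krug and P. A. Ferrari: J. Phys. A {\bf 29} (1996) L465.
\bibitem{Ev} M. R. Evans: Europhys. Lett. {\bf 36} (1996) 13; J. Phys. A
{\bf 30} (1997) 5669.
\bibitem{SK} T. Sepp\"al\"ainen and J. Krug: J. Stat. Phys. {\bf 95} (1999)
525.
\bibitem{NS} K. Nagel and M. Schreckenberg: J. Phys. I France {\bf 2} (1992)
2221.
\bibitem{KCW} D. V. Ktitarev, D. Chowdhury and D. E. Wolf: J. Phys. A {\bf 30}
(1997) L221.
\bibitem{RJ} A. S. V. Ramana and S. E. Jabari: {\it Traffic flow with multiple
quenched disorders}, arXiv:2003.06790.
\bibitem{LT} S. B. Lowen and M. C. Teich: Phys. Rev. E {\bf 47} (1993) 992.
\bibitem{GW} P. W. Glynn and W. Whitt: Ann. Appl. Probab. {\bf 1} (1991) 546.
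\bibitem{BM} T. Bodineau and J. B. Martin: Electron. Commun. Probab. {\bf 10}
(2005) 105.
\bibitem{LS} H. Lin and T. Sepp\"al\"ainen: {\it Properties of the limit shape
for some last passage growth models in random environments}, arXiv:1009.4967.
\bibitem{Go} M. I. Gordin: Soviet Math. Dokl. {\bf 10} (1969) 1174.
\bibitem{HW} J. M. Harrison and R. J. Williams: Ann. Probab. {\bf 18} (1990)
1249.
\bibitem{OY} N. O'Connell and M. Yor: Stoch. Proc. Appl. {\bf 96} (2001) 285.
\bibitem{Ki} J. F. C. Kingman: Biometrika {\bf 49} (1962) 315.
\bibitem{PH} G. Peng and H. J. Herrmann: Phys. Rev. E {\bf 51} (1995) 1745.
\end{thebibliography}

\end{document}
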